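\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[a4paper,textwidth=13.5cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{problem}{Centroaffine maximality problem}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}
\title[Stable and area-maximizing centroaffine hypersurfaces]
{Stable and area-maximizing centroaffine extremal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
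Hyperbolic affine hyperspheres centered at the origin are stable for the
centroaffine area, and so are hyperbolic centroaffine extremal surfaces. We
settle the question whether all hyperbolic centroaffine extremal hypersurfaces
are stable: this is true for $n=2$ and false for every $n\ge3$. More precisely,
the hypersurface $x_1^{\alpha_1}\cdots x_{n+1}^{\alpha_{n+1}}=1$, where
$\alpha_i>0$ and $\sum\alpha_i=1$, is stable if and only if
$\sum\alpha_i^2\le1/(n-1)$, and it maximizes area if and only if
$\max\alpha_i\le1/(n-1)$. In particular, stability does not imply maximality
when $n\ge3$. We also prove that every extremal Calabi composition with weights
at most $1/(n-1)$ maximizes area, even if its factors are not extremal. As a
consequence, the centroaffine Bernstein conjecture fails already among complete
area-maximizing hypersurfaces in each dimension $n\ge3$.
\end{abstract}

\maketitle

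\section{Introduction}\label{sect:1}

A minimal hypersurface need not be stable, and a stable one need not minimize
area. The cones over products of spheres show both phenomena. Simons
\cite{Sim68} found that their stability begins in $\R^8$,
Bombieri--De Giorgi--Giusti \cite{BDGG69} proved that the cone over
$S^3\times S^3$ is minimizing, and the work of Lawson \cite{Law72} and Sim\~oes
\cite{Sim74} left exactly one member of the family, the cone over
$S^1\times S^5$, which is stable but not minimizing.

In equiaffine geometry the area tends to be maximized. Calabi \cite{Cal82}
showed that locally strongly convex critical surfaces, and critical graphs of
any dimension, have negative second variation. This is why they are now called
affine maximal.

The centroaffine theory was initiated by Wang \cite{Wan94}, who computed the
first and second variations of the area of the centroaffine metric. He proved
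that hyperbolic affine hyperspheres centered at the origin are stable, that is,
have nonpositive second variation, whereas the centered ellipsoid is unstable.
For a general critical hypersurface the sign of the second variation remained
unknown, and the neutral name \emph{centroaffine extremal} is used for this
reason; see \cite{LLS04} and the discussion in \cite[Sections 1 and 3]{SXX26}.
Since the ellipsoid rules out a positive result in the elliptic case, the
question left open is the following.

\begin{problem}
Let $F:M^n\to\R^{n+1}$ $(n\ge2)$ be a locally strongly convex hyperbolic
centroaffine extremal hypersurface. Is $F$ stable? Does it maximize the
centroaffine area under compactly supported deformations?
\end{problem}

Apart from Wang's theorem, the only answer known to us is due to Sun--Xing--Xu
\cite[Section 3]{SXX26}, who showed that $F$ is stable if $n=2$. They also
proved that critical surfaces for the area of the Calabi metric are maximizing.
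In another direction, Anciaux--Georgiou \cite{AG14} found that a product of $n$
hyperbolas in the flat para-K\"ahler space is Hamiltonian stable for $n\le2$ and
unstable for $n\ge3$. Their result is the flat counterpart of the instability
below, and the closest earlier work that we know.

We call $F$ \emph{area-maximizing} if no compactly supported radial deformation
of $F$, small or large, which is again locally strongly convex and hyperbolic
has greater area. We add the word \emph{strictly} if each nontrivial such
deformation has smaller area; see Definition \ref{def:2.1}. Our first result
decides both questions on the basic family of examples.

\begin{example}\label{exa:1.1}
Let $\alpha_1,\ldots,\alpha_{n+1}>0$ and $\sum\alpha_i=1$. The hypersurface
\begin{equation}\label{eqn:1.1}
W_\alpha=\{x\in(0,\infty)^{n+1}:
x_1^{\alpha_1}x_2^{\alpha_2}\cdots x_{n+1}^{\alpha_{n+1}}=1\}
\end{equation}
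is hyperbolic and centroaffine extremal. It is closed in $\R^{n+1}$, and its
centroaffine metric is flat and complete. These hypersurfaces form
\emph{Wang's class} \cite{Wan94,LLS04}.
\end{example}

\begin{theorem}\label{thm:1.1}
Let $n\ge2$.
\begin{enumerate}
\item[$(1)$]
$W_\alpha$ is stable if and only if
\begin{equation}\label{eqn:1.2}
\alpha_1^2+\cdots+\alpha_{n+1}^2\le\tfrac1{n-1}.
\end{equation}
If \eqref{eqn:1.2} fails, then the second variation is positive definite on a
space of infinite dimension.
\item[$(2)$]
$W_\alpha$ is area-maximizing if and only if
\begin{equation}\label{eqn:1.3}
\max\{\alpha_1,\ldots,\alpha_{n+1}\}\le\tfrac1{n-1}.
\end{equation}
In this case it is strictly area-maximizing.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:1.1}
For $n\ge3$ and $k\ge1$, the hypersurface $x_1^kx_2\cdots x_{n+1}=1$ is
area-maximizing exactly when $k\le n/(n-2)$, and stable exactly when
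$k\le(n+\sqrt{2n(n-1)})/(n-2)$. For example, among the algebraic hypersurfaces
$x_1^kx_2x_3x_4=1$ in $\R^4$, those with $k=1,2,3$ are maximizing, those with
$k=4,5,6$ are stable but not maximizing, and all the others are unstable.
\end{remark}

The bound \eqref{eqn:1.3} turns out to be sufficient for a much larger class,
obtained from the Calabi composition of Li--Wang \cite{LW91}.

\begin{example}\label{exa:1.2}
Let $m\ge1$, and let $\phi_j:M_j^{n_j}\to\R^{n_j+1}$, $1\le j\le m$, be locally
strongly convex hyperbolic centroaffine hypersurfaces. We allow $n_j=0$, in
which case $\phi_j$ is the point $1\in\R$. Given weights $\alpha_j>0$ with
$\sum\alpha_j=1$, put $E=\{t\in\R^m:\sum\alpha_jt_j=0\}$ and
$N=M_1\times\cdots\times M_m$. The \emph{Calabi composition}
\begin{equation}\label{eqn:1.4}
F:E\times N\to\R^{n+1},\ \
F(t,p)=\bigl(e^{t_1}\phi_1(p_1),\ldots,e^{t_m}\phi_m(p_m)\bigr),
\end{equation}
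is a hyperbolic centroaffine hypersurface of dimension $n=m-1+\sum n_j$.
\end{example}

\begin{theorem}\label{thm:1.2}
Let $n\ge2$. If the Calabi composition \eqref{eqn:1.4} is centroaffine extremal
and $\alpha_j\le1/(n-1)$ for all $j$, then it is strictly area-maximizing.
\end{theorem}

\begin{remark}\label{rem:1.2}
A composition of $n+1$ points is $W_\alpha$, so the constant $1/(n-1)$ cannot be
increased. No completeness is assumed, and the factors need not be extremal.
The case $n=2$, $m=1$ covers every hyperbolic extremal surface. Composing such a
surface with $n-2$ points, with equal weights, gives an area-maximizing
hypersurface of dimension $n$.
\end{remark}

Together, the two theorems solve the problem stated above.

\begin{corollary}\label{cor:1.1}
Every hyperbolic centroaffine extremal surface is strictly area-maximizing. For
each $n\ge3$, there are complete hyperbolic centroaffine extremal hypersurfaces
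that are unstable, and others that are stable but not area-maximizing.
\end{corollary}

Theorem \ref{thm:1.2} also bears on the centroaffine Bernstein conjecture of
Li--Li--Simon \cite{LLS04}. It asserted that Wang's class exhausts the
hyperbolic extremal hypersurfaces with nonnegative Ricci curvature that are
complete in the Euclidean or in the centroaffine metric. Xing--Sun--Xu
\cite{XSX26} disproved it, using two non-extremal curves whose contributions to
the Euler--Lagrange equation cancel. One might hope to restore the conjecture by
assuming stability or maximality. We show that this is not possible.

\begin{example}\label{exa:1.3}
Put $f(s)=\int_0^se^{-r^2}dr$, and consider the curves
\begin{equation}\label{eqn:1.5}
P(u)=(e^{u^2},e^{u^2}f(u)),\ \ Q(v)=(e^{-v^2}+2vf(v),v),\ \ u,v\in\R,
\end{equation}
of \cite[Proposition 4.2]{XSX26}. For $n\ge3$, define $Z_n:\R^n\to\R^{n+1}$ by
\begin{equation}\label{eqn:1.6}
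Z_n=\bigl(e^{t_1}P(u),e^{t_2}Q(v),e^{t_3},\ldots,e^{t_{n-1}}\bigr),\ \
t_1+\cdots+t_{n-1}=0.
\end{equation}
The hypersurface $Z_3$ is that of \cite[Example 1.2]{XSX26}. For $n\ge4$, the
weights differ from those used there.
\end{example}

\begin{corollary}\label{cor:1.2}
For every $n\ge3$, the hypersurface $Z_n$ is hyperbolic, extremal, flat,
complete in both metrics, and strictly area-maximizing. It is not centroaffinely
equivalent to a member of Wang's class.
\end{corollary}

Our proofs of maximality compare the area with two volumes, one computed from
the hypersurface and one from its conormal image. The use of the
arithmetic--geometric mean inequality for this purpose goes back to the
calibrations of Warren \cite{War10} and Kim--McCann--Warren \cite{KMW10} for
Monge--Amp\`ere equations. Our hypersurfaces solve a fourth-order equation
instead, so both volumes have to be weighted. The weights that we use depend on
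the derivatives of the competitor, and a partial Legendre transform shows that
their integrals are nevertheless controlled. We do not attempt to characterize
stability among arbitrary extremal hypersurfaces of dimension $n\ge3$.

Section \ref{sect:2} collects the formulas for radial deformations and Calabi
compositions. Section \ref{sect:3} introduces the dual coordinates of a
deformation. Theorem \ref{thm:1.1} is proved in Section \ref{sect:4}, and
Theorem \ref{thm:1.2} and the two corollaries in Section \ref{sect:5}.

\section{Preliminaries}\label{sect:2}

All maps are smooth and all hypersurfaces are connected and without boundary.
Background material can be found in \cite{LLS04,NS94}.

\subsection{Radial deformations of centroaffine hypersurfaces}\label{sect:2.1}~

\vskip1mm
Let $F:M^n\to\R^{n+1}$ be an immersion transversal to its position vector. With
$D$ the flat connection of $\R^{n+1}$, the equation
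\begin{equation}\label{eqn:2.1}
D_XF_*Y=F_*(\nabla_XY)+h(X,Y)F
\end{equation}
defines the centroaffine connection $\nabla$ and the centroaffine metric $h$. We
call $F$ \emph{hyperbolic} if $h$ is positive definite; this includes local
strong convexity, and it is assumed from now on. Write
$\nabla^2\varphi=\nabla d\varphi$. The function $|F|^2$ has positive definite
$\nabla$-Hessian by \eqref{eqn:2.1}, so $M$ is noncompact when $n\ge1$.

Let $\widehat\nabla$, $\Delta$ and $dV$ be the Levi-Civita connection, the
Laplacian and the volume element of $h$. The difference tensor
$K=\nabla-\widehat\nabla$ has the property that $h(K_XY,Z)$ is totally
symmetric. Put $\tau=\tr_hK$, which is $n$ times the Tchebychev vector field.
Since $\tr_h\nabla^2\varphi=\Delta\varphi-\tau\varphi$, we have
\begin{equation}\label{eqn:2.2}
\int_M\tr_h\nabla^2\varphi\,dV=\int_M\varphi\dv_h\tau\,dV,\ \
\varphi\in C_c^\infty(M).
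\end{equation}

The radial deformation $F^\varphi=e^\varphi F$ is again transversal to its
position vector. Differentiating it twice, and substituting
$e^\varphi F_*X=F^\varphi_*X-(X\varphi)F^\varphi$, we find its centroaffine
metric:
\begin{equation}\label{eqn:2.3}
h^\varphi=h+\nabla^2\varphi-d\varphi\otimes d\varphi.
\end{equation}
We call $\varphi\in C_c^\infty(M)$ \emph{admissible} if $h^\varphi$ is positive
definite. The change of area is then
\begin{equation}\label{eqn:2.4}
\A(\varphi)=\int_M\Bigl(\sqrt{\det\nolimits_hh^\varphi}-1\Bigr)dV.
\end{equation}
Up to reparametrization, each compactly supported variation of $F$ is radial for
small times. Expanding the determinant, we obtain
\begin{equation}\label{eqn:2.5}
\A(\epsilon\varphi)=\tfrac\epsilon2\int_M\varphi\dv_h\tau\,dV
+\tfrac{\epsilon^2}2\mathcal Q(\varphi)+O(\epsilon^3),
\end{equation}
where
\begin{equation}\label{eqn:2.6}
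\mathcal Q(\varphi)=\int_M\Bigl(\tfrac14(\tr_h\nabla^2\varphi)^2
-\tfrac12|\nabla^2\varphi|_h^2-|d\varphi|_h^2\Bigr)dV.
\end{equation}
Thus $F$ is \emph{centroaffine extremal} if and only if $\dv_h\tau=0$.

\begin{definition}\label{def:2.1}
A hyperbolic centroaffine extremal hypersurface is stable if
$\mathcal Q(\varphi)\le0$ for all $\varphi\in C_c^\infty(M)$. It is
area-maximizing if $\A(\varphi)\le0$ for all admissible $\varphi$, and strictly
area-maximizing if $\A(\varphi)<0$ for all admissible $\varphi\not\equiv0$.
\end{definition}

\subsection{Calabi compositions}\label{sect:2.2}~

\vskip1mm
Let $F$ be given by \eqref{eqn:1.4}, and put $M=E\times N$. Denote the data of
$\phi_j$ by $\nabla^j$, $h_j$, $\tau_j$, and the $\nabla^j$-Hessian in the
variable $p_j$ by $\nabla_j^2$. On $\R^m$ we use the standard pairing
$\langle\cdot,\cdot\rangle$, the standard basis $e_j$, the componentwise product
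$\xi\eta$, and the vector $\one=(1,\ldots,1)$. The projection
\begin{equation}\label{eqn:2.7}
\bar\xi=\xi-\langle\alpha,\xi\rangle\one
\end{equation}
identifies $\R^m/\R\one$ with $E$. Let $\partial_\xi$ be the derivative in the
direction $\bar\xi$, and put $\partial_j=\partial_{e_j}$. Then
$\partial_\xi=\sum\xi_j\partial_j$ and $\sum\partial_j=0$.

For $\xi\in\R^m$, we have
$(\xi_1e^{t_1}\phi_1,\ldots,\xi_me^{t_m}\phi_m)
=F_*\bar\xi+\langle\alpha,\xi\rangle F$. Hence, for constant $\xi,\eta\in E$ and
vector fields $X,Y$ on $M_j$, differentiation of \eqref{eqn:1.4} gives
\begin{equation}\label{eqn:2.8}
\nabla_\xi\eta=\overline{\xi\eta},\ \
\nabla_\xi X=\xi_jX,\ \
\nabla_XY=\nabla^j_XY+h_j(X,Y)\bar e_j,
\end{equation}
while the mixed derivatives between two different factors $M_j$ vanish. It also
gives the Riemannian product
\begin{equation}\label{eqn:2.9}
h=\sum_j\alpha_j\,dt_j^2+\sum_j\alpha_jh_j.
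\end{equation}
By \eqref{eqn:2.8}, the functions $\tr_h\nabla^2\varphi$ and
$\sum_j\alpha_j^{-1}\tr_{h_j}\nabla_j^2\varphi$ differ by a linear combination
of $t$-derivatives of $\varphi$ with constant coefficients. Applying
\eqref{eqn:2.2} to $F$ and to its factors, we obtain the following criterion;
compare \cite{LLS04} and \cite[Proposition 4.1]{XSX26}.

\begin{lemma}\label{lem:2.1}
The composition $F$ is extremal if and only if
$\sum_j\alpha_j^{-1}\dv_{h_j}\tau_j=0$ on $N$, where points contribute zero. In
this case,
\begin{equation}\label{eqn:2.10}
\int_M\sum_j\alpha_j^{-1}\tr_{h_j}\nabla_j^2\varphi\,dV=0
\ \ \text{for all }\varphi\in C_c^\infty(M).
\end{equation}
\end{lemma}

\section{Dual coordinates of a deformation}\label{sect:3}

Throughout this section, $F$ is a Calabi composition and
$\varphi\in C_c^\infty(M)$.

\subsection{The deformed metric}\label{sect:3.1}~

\vskip1mm
Define
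\begin{equation}\label{eqn:3.1}
\beta_j=\alpha_j-\partial_j\varphi,\ \
y_j=\tfrac{\beta_j}{\alpha_j},\ \
\Pi=y_1\cdots y_m,
\end{equation}
so that $\sum\beta_j=\sum\alpha_jy_j=1$. The symmetric form
\begin{equation}\label{eqn:3.2}
g_\beta(\xi,\eta)=\langle\beta,\xi\eta\rangle
-\langle\beta,\xi\rangle\langle\beta,\eta\rangle
\end{equation}
annihilates $\one$, and we regard it as a form on $E$. It is positive definite
if all $\beta_j$ are positive, and $g_\alpha=h|_E$. In the basis
$\bar e_1,\ldots,\bar e_{m-1}$ its matrix is
$(\beta_i\delta_{ij}-\beta_i\beta_j)$, whose determinant is
$\beta_1\cdots\beta_m$. Therefore
\begin{equation}\label{eqn:3.3}
\det\nolimits_{g_\alpha}g_\beta=\Pi.
\end{equation}
For $\xi\in E$ we have $\partial_\xi\varphi=-\langle\beta,\xi\rangle$. From
\eqref{eqn:2.3}, \eqref{eqn:2.8} and \eqref{eqn:2.9}, it follows that, for
$\xi,\eta\in E$ and $X$ tangent to $M_j$,
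\begin{align}
h^\varphi(\xi,\eta)&=g_\beta(\xi,\eta)+\partial_\xi\partial_\eta\varphi,
\label{eqn:3.4}\\
h^\varphi(\xi,X)&=\partial_\xi X\varphi
-(\xi_j-\langle\beta,\xi\rangle)X\varphi,\label{eqn:3.5}\\
h^\varphi(X,X)&=\beta_jh_j(X,X)+\nabla_j^2\varphi(X,X)-(X\varphi)^2.
\label{eqn:3.6}
\end{align}

\begin{lemma}\label{lem:3.1}
If $\varphi$ is admissible, then $\beta_j>0$ on $M$ for every $j$.
\end{lemma}

\begin{proof}
For $m=1$ we have $\beta_1=1$. For $m\ge2$ we have $\bar e_j\ne0$, and
\eqref{eqn:3.4} gives
\[
0<h^\varphi(\bar e_j,\bar e_j)=\beta_j(1-\beta_j)-\partial_j\beta_j.
\]
Outside a compact set, $\beta_j=\alpha_j>0$. If $\beta_j$ were not positive, it
would attain a nonpositive minimum. There $\partial_j\beta_j=0$ and
$\beta_j(1-\beta_j)\le0$, a contradiction.
\end{proof}

\subsection{A partial Legendre transform}\label{sect:3.2}~

\vskip1mm
Let $\varphi$ be admissible. With $\log y=(\log y_1,\ldots,\log y_m)$, define
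\begin{equation}\label{eqn:3.7}
r=t-\overline{\log y}\in E,\ \ \Theta(t,p)=(r,p),\ \ \J=\det(dr|_E).
\end{equation}
When $m=1$, we set $\J=1$. For Wang's class, $-r$ is the logarithmic coordinate
of the conormal direction of $F^\varphi$, up to a translation.

\begin{proposition}\label{pro:3.1}
The following properties hold.
\begin{enumerate}
\item[$(1)$]
For $\xi\in E$ and every tangent vector $V$ of $M$,
\begin{equation}\label{eqn:3.8}
g_\beta(\xi,dr(V))=g_\beta(\xi,dt(V))+V\partial_\xi\varphi.
\end{equation}
In particular, $\J>0$ and $\det_{g_\alpha}(h^\varphi|_E)=\Pi\J$.
\item[$(2)$]
The map $\Theta$ is a diffeomorphism of $M$, equal to the identity outside
$\operatorname{supp}\varphi$. For every $\chi\in C_c^\infty(M)$,
\begin{equation}\label{eqn:3.9}
\int_M(\chi\circ\Theta)\J\,dV=\int_M\chi\,dV,\ \
\int_M(\J-1)\,dV=0.
\end{equation}
\item[$(3)$]
The function $\psi\in C_c^\infty(M)$ defined by
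$\psi\circ\Theta=\varphi-\sum_j\alpha_j\log y_j$ satisfies
\begin{equation}\label{eqn:3.10}
(\partial_j\psi)\circ\Theta=\partial_j\varphi,\ \
(X\psi)\circ\Theta=X\varphi
\end{equation}
for all $j$ and all vector fields $X$ on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sum V\beta_j=0$, we have
\[
g_\beta(\xi,V\log y)=\sum_j\xi_jV\beta_j=-V\partial_\xi\varphi.
\]
This proves \eqref{eqn:3.8}. Together with \eqref{eqn:3.4}, it gives
$h^\varphi(\xi,\eta)=g_\beta(\xi,dr(\eta))$ on $E$. Taking determinants and using
\eqref{eqn:3.3}, we obtain (1).

By (1), $\Theta$ is a local diffeomorphism, and it is the identity wherever
$d\varphi=0$. On each fiber $E\times\{p\}$ it is thus a proper local
diffeomorphism of a Euclidean space, hence a diffeomorphism. By
\eqref{eqn:2.9}, $dV$ is the product of a Lebesgue measure on $E$ with a measure
on $N$. So $\J$ is the Jacobian of $\Theta$, which gives the first identity in
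\eqref{eqn:3.9}. The second holds because $\Theta$ maps
$\operatorname{supp}\varphi$ onto itself.

Finally, let $d_N$ denote the differential along $N$. Using
$\sum\beta_j\,d\log y_j=0$ and $\sum(\alpha_j-\beta_j)=0$, we compute
\begin{align*}
d(\psi\circ\Theta)
&=\sum_j(\alpha_j-\beta_j)\,dt_j+d_N\varphi
-\sum_j(\alpha_j-\beta_j)\,d\log y_j\\
&=\sum_j(\alpha_j-\beta_j)\,dr_j+d_N\varphi.
\end{align*}
This is \eqref{eqn:3.10}.
\end{proof}

\section{Wang's class}\label{sect:4}

In this section, $m=n+1$ and all the factors are points. Thus $M=E$, the metric
$h=g_\alpha$ has constant coefficients, and $F$ parametrizes $W_\alpha$. It is
extremal by Lemma \ref{lem:2.1}.

\subsection{The second variation}\label{sect:4.1}~

\begin{proposition}\label{pro:4.1}
The second variation of $W_\alpha$ is
\begin{equation}\label{eqn:4.1}
\mathcal Q(\varphi)=-\tfrac14\int_E\bigl((\Delta\varphi)^2
+B(\operatorname{grad}_h\varphi)\bigr)dV,
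\end{equation}
where $B(X)=2\sum_iX_i^2-(\sum_iX_i)^2$ for $X\in E\subset\R^{n+1}$.
\end{proposition}

\begin{proof}
Put $X=\operatorname{grad}_h\varphi$. By \eqref{eqn:2.8},
$K_X\eta=\overline{X\eta}$, and
$\nabla^2\varphi=\widehat\nabla^2\varphi-h(K_X\cdot,\cdot)$. We substitute this
into \eqref{eqn:2.6}. The product of a first and a second partial derivative of
$\varphi$ has integral zero, and
$\int|\widehat\nabla^2\varphi|_h^2=\int(\Delta\varphi)^2$. Hence
\begin{equation}\label{eqn:4.2}
\mathcal Q(\varphi)=-\tfrac14\int_E\bigl((\Delta\varphi)^2+2\tr K_X^2
-(\tr K_X)^2+4|X|_h^2\bigr)dV.
\end{equation}
Consider multiplication by $X$ on $\R^{n+1}=E\oplus\R\one$. It sends $\eta\in E$
to $K_X\eta+h(X,\eta)\one$, and $\one$ to $X$. Its eigenvalues are the $X_i$.
Taking the traces of this operator and of its square yields
\[
\tr K_X=\sum_iX_i,\ \ \tr K_X^2+2|X|_h^2=\sum_iX_i^2.
\]
Thus \eqref{eqn:4.2} becomes \eqref{eqn:4.1}.
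\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:1.1}}\label{sect:4.2}~

\vskip1mm
We divide the proof into three steps. In the last two we use
\begin{equation}\label{eqn:4.3}
\gamma_i=\tfrac12\bigl(1-(n-1)\alpha_i\bigr),\ \
\ell=\sum_i\gamma_iy_i.
\end{equation}
Note that $\sum\gamma_i=1$.

\smallskip
\emph{{\bf Step 1}: Prove the stability criterion.}

\smallskip
The hyperplane $E$ has Euclidean normal $\alpha$, and
$\langle\alpha,\one\rangle=1$. Projecting $\one$ orthogonally to $E$, we see that
\begin{equation}\label{eqn:4.4}
\max_{X\in E\setminus\{0\}}\frac{(\sum X_i)^2}{\sum X_i^2}
=n+1-\frac1{\sum\alpha_i^2}.
\end{equation}
So $B\ge0$ on $E$ if and only if \eqref{eqn:1.2} holds, and then $W_\alpha$ is
stable by \eqref{eqn:4.1}.

Suppose that \eqref{eqn:1.2} fails. Identify $E$ with its dual by means of $h$.
The set
\[
U=\{\xi\in E:|\xi|_h^4+B(\xi)<0\}
\]
is open and symmetric. It is nonempty, because it contains the small nonzero
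multiples of any vector on which $B$ is negative. By Plancherel's theorem, the
right-hand side of \eqref{eqn:4.1} is positive for every nonzero real Schwartz
function whose Fourier transform is supported in $U$. Approximating such a
function in $H^2(E)$, we obtain $\varphi\in C_c^\infty(E)$ with
$\mathcal Q(\varphi)>0$. Its translates with pairwise disjoint supports span an
infinite-dimensional space on which $\mathcal Q$ is positive definite. This
proves (1).

\smallskip
\emph{{\bf Step 2}: Show that \eqref{eqn:1.3} implies strict maximality.}

\smallskip
Condition \eqref{eqn:1.3} says that all $\gamma_i\ge0$. Let $\varphi$ be
admissible, so that $y_i>0$ by Lemma \ref{lem:3.1}. Since $\sum\alpha_iy_i=1$
and $2\gamma_i+(n-1)\alpha_i=1$, the weighted arithmetic--geometric mean
inequality gives
\begin{equation}\label{eqn:4.5}
\Pi=\Bigl(\prod_iy_i^{\gamma_i}\Bigr)^2\Bigl(\prod_iy_i^{\alpha_i}\Bigr)^{n-1}
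\le\ell^2.
\end{equation}
As $n\ge2$ and all $\alpha_i>0$, equality forces $y=\one$. By Proposition
\ref{pro:3.1} (1),
\begin{equation}\label{eqn:4.6}
\sqrt{\det\nolimits_hh^\varphi}=\sqrt{\Pi\J}\le\ell\sqrt\J
\le\tfrac12(\ell+\ell\J).
\end{equation}
Now \eqref{eqn:3.1} and \eqref{eqn:3.10} express $\ell-1$ as a divergence in two
ways:
\begin{equation}\label{eqn:4.7}
\ell-1=-\sum_i\tfrac{\gamma_i}{\alpha_i}\partial_i\varphi
=-\Bigl(\sum_i\tfrac{\gamma_i}{\alpha_i}\partial_i\psi\Bigr)\circ\Theta.
\end{equation}
In view of \eqref{eqn:3.9}, each of the functions $\ell-1$, $(\ell-1)\J$ and
$\J-1$ has integral zero. Their sum is $\ell+\ell\J-2$, so \eqref{eqn:4.6}
yields $\A(\varphi)\le0$. If $\A(\varphi)=0$, then equality holds in
\eqref{eqn:4.5} everywhere. Hence $d\varphi=0$, and $\varphi\equiv0$.

\smallskip
\emph{{\bf Step 3}: Show that \eqref{eqn:1.3} is necessary for maximality.}

\smallskip
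We use the oscillation argument familiar from the calculus of variations.
Suppose that $\alpha_1>1/(n-1)$, that is, $\gamma_1<0$. Regard $\Pi$ and $\ell$
as functions of $\beta$ on the open simplex
\[
\Sigma=\{\beta\in(0,\infty)^{n+1}:\textstyle\sum\beta_i=1\}.
\]
On $\Sigma$ we have $\ell=\frac12\sum y_i-\frac{n-1}2$. Thus $\sqrt\Pi-\ell$
vanishes at $\alpha$ together with its differential. Near the vertex $e_1$ we
have $\ell<0$, so there is $\beta^1\in\Sigma$ with
$\sqrt{\Pi(\beta^1)}>\ell(\beta^1)$. Put
\[
v=\beta^1-\alpha,\ \ k(q)=(\sqrt\Pi-\ell)(\alpha+qv).
\]
Then $k(0)=k'(0)=0$ and $k(1)>0$. We can therefore choose $\delta>0$ such that
the segment $I=\{\alpha+qv:-\delta\le q\le1\}$ lies in $\Sigma$ and
$\delta k(1)+k(-\delta)>0$.

Take the $1$-periodic step function that equals $1$ on a fraction
$\delta/(1+\delta)$ of each period and $-\delta$ on the rest. Mollifying it, we
obtain a smooth $1$-periodic function $q$, with values in $[-\delta,1]$, such
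that $\int_0^1q=0$ and $\int_0^1k(q)>0$. Because $\ell$ is affine and
$\ell(\alpha)=1$, it follows that
\begin{equation}\label{eqn:4.8}
\int_0^1\sqrt{\Pi(\alpha+q(s)v)}\,ds=1+2\kappa,\ \ \kappa>0.
\end{equation}
Let $\theta$ be a periodic function with $\theta'=-q$. For $L\ge1$ and
$R\ge L^2$, choose a cutoff $0\le\eta\le1$ that equals $1$ on the $h$-ball $B_R$
and vanishes outside $B_{R+L^2}$, and whose first and second derivatives are
$O(L^{-2})$. Define
\begin{equation}\label{eqn:4.9}
\varphi(t)=L\,\eta(t)\,\theta(s),\ \ s=\langle v,t\rangle/L.
\end{equation}
Since $\sum v_i=0$, we have $\partial_js=v_j/L$. Hence, uniformly in $R$,
\[
\beta=\alpha+\eta\,q(s)v+O(L^{-1}),\ \
\partial_i\partial_j\varphi=O(L^{-1}).
\]
The point $\alpha+\eta q(s)v$ stays in the compact set $I\subset\Sigma$. By
\eqref{eqn:3.3} and \eqref{eqn:3.4}, we can fix $L$ so large that, for every
$R\ge L^2$, the function $\varphi$ is admissible and
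\begin{equation}\label{eqn:4.10}
\sqrt{\det\nolimits_hh^\varphi}\ge\sqrt{\Pi(\alpha+\eta q(s)v)}-\kappa.
\end{equation}
Let $R\to\infty$. The mean of the right-hand side over $B_R$ tends to $1+\kappa$
by \eqref{eqn:4.8}, whereas the annulus $B_{R+L^2}\setminus B_R$ has volume
$O(R^{n-1})$. Consequently,
$\A(\varphi)\ge(\kappa+o(1))\operatorname{vol}(B_R)>0$ for large $R$. So
$W_\alpha$ is not area-maximizing, and (2) is proved.\qed

\section{Area-maximizing Calabi compositions}\label{sect:5}

When $N$ is not a point, the determinant of $h^\varphi$ contains a second
factor. We first express this factor in the dual coordinates, and then prove the
remaining results.

\subsection{The metric induced on the factors}\label{sect:5.1}~

\vskip1mm
Let $\varphi$ be admissible. For $X$ tangent to $N$, put
\begin{equation}\label{eqn:5.1}
S(X,X)=\min_{\xi\in E}h^\varphi(X+\xi,X+\xi).
\end{equation}
This positive definite form is the Schur complement of $h^\varphi|_E$. The
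spaces $E$ and $TN$ are $h$-orthogonal, so Proposition \ref{pro:3.1} (1) gives
\begin{equation}\label{eqn:5.2}
\det\nolimits_hh^\varphi=\Pi\,\J\det\nolimits_hS.
\end{equation}

\begin{proposition}\label{pro:5.1}
Put $b_j=\alpha_j-\partial_j\psi$, so that $b_j\circ\Theta=\beta_j>0$. For every
vector field $X$ on $M_j$,
\begin{equation}\label{eqn:5.3}
S(X,X)=\Bigl[b_jh_j(X,X)+\nabla_j^2\psi(X,X)
+\partial_j\Bigl(\frac{(X\psi)^2}{b_j}\Bigr)
-\frac{(X\psi)^2}{b_j}\Bigr]\circ\Theta.
\end{equation}
\end{proposition}

\begin{proof}
Let $X^*$ and $\partial_j^*$ be the pullbacks of $X$ and $\partial_j$ under
$\Theta$, and put $w=X\varphi$. These two fields commute, and \eqref{eqn:3.10}
says that
\[
w=X^*(\psi\circ\Theta),\ \ \beta_j=\alpha_j-\partial_j^*(\psi\circ\Theta).
\]
It follows that
\begin{equation}\label{eqn:5.4}
X^*\beta_j=-\partial_j^*w,\ \
X^*w-(\nabla^j_XX)\varphi=\bigl(\nabla_j^2\psi(X,X)\bigr)\circ\Theta.
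\end{equation}
Since $g_\beta(\eta,e_j)=\beta_j(\eta_j-\langle\beta,\eta\rangle)$, equations
\eqref{eqn:3.4}, \eqref{eqn:3.5} and \eqref{eqn:3.8} show that
\begin{equation}\label{eqn:5.5}
h^\varphi(\eta,X+\xi)
=g_\beta\Bigl(\eta,\,dr(X+\xi)-\frac w{\beta_j}e_j\Bigr),\ \ \xi,\eta\in E.
\end{equation}
Consider the vector field
\[
\widehat X=X^*+\frac w{\beta_j}\partial_j^*.
\]
It has the form $X+\xi$ with $\xi=dt(\widehat X)\in E$, and
$dr(\widehat X)=(w/\beta_j)\bar e_j$. By \eqref{eqn:5.5}, it is
$h^\varphi$-orthogonal to $E$, so it attains the minimum in \eqref{eqn:5.1}.
Using \eqref{eqn:3.5} and \eqref{eqn:3.6}, we obtain
\begin{equation}\label{eqn:5.6}
\begin{split}
S(X,X)&=h^\varphi(X,X)+h^\varphi(\xi,X)\\
&=\beta_jh_j(X,X)+\widehat Xw-(\nabla^j_XX)\varphi-w^2
-\frac w{\beta_j}g_\beta(e_j,\xi).
\end{split}
\end{equation}
To evaluate the last term, we apply \eqref{eqn:3.8} to $\bar e_j$ and
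$V=\widehat X$, and then use \eqref{eqn:5.4}:
\begin{equation}\label{eqn:5.7}
g_\beta(e_j,\xi)=w(1-\beta_j)+\widehat X\beta_j
=w(1-\beta_j)-\partial_j^*w+\frac w{\beta_j}\partial_j^*\beta_j.
\end{equation}
Substitution of \eqref{eqn:5.4} and \eqref{eqn:5.7} into \eqref{eqn:5.6} gives
\[
S(X,X)=\beta_jh_j(X,X)+\bigl(\nabla_j^2\psi(X,X)\bigr)\circ\Theta
+\frac{2w}{\beta_j}\partial_j^*w-\frac{w^2}{\beta_j^2}\partial_j^*\beta_j
-\frac{w^2}{\beta_j}.
\]
The third and fourth terms add up to $\partial_j^*(w^2/\beta_j)$, which proves
\eqref{eqn:5.3}.
\end{proof}

\begin{lemma}\label{lem:5.1}
Suppose that $F$ is extremal and $\dim N=2$. Then $\sigma=\frac12\tr_hS$
satisfies
\begin{equation}\label{eqn:5.8}
\int_M(\sigma-1)\,dV\le-\tfrac12\int_M|d_N\varphi|_h^2\,dV,\ \
\int_M(\sigma-1)\J\,dV\le0.
\end{equation}
\end{lemma}

\begin{proof}
Write $d_j$ for the differential along $M_j$, and recall that $\sum n_j=2$. By
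\eqref{eqn:5.1}, $S(X,X)\le h^\varphi(X,X)$. Taking the trace of
\eqref{eqn:3.6}, we find
\[
2(\sigma-1)\le\sum_j\frac1{\alpha_j}\Bigl(-n_j\partial_j\varphi
+\tr_{h_j}\nabla_j^2\varphi-|d_j\varphi|_{h_j}^2\Bigr).
\]
The $t$-derivatives integrate to zero, and so does the sum of the Hessian terms,
by \eqref{eqn:2.10}. This gives the first inequality. Next, the trace of
\eqref{eqn:5.3} reads
\[
2(\sigma-1)\circ\Theta^{-1}=\sum_j\frac1{\alpha_j}\Bigl(-n_j\partial_j\psi
+\tr_{h_j}\nabla_j^2\psi
+\partial_j\Bigl(\frac{|d_j\psi|_{h_j}^2}{b_j}\Bigr)
-\frac{|d_j\psi|_{h_j}^2}{b_j}\Bigr).
\]
By \eqref{eqn:3.9}, and by \eqref{eqn:2.10} applied to $\psi$, we conclude that
\[
\int_M(\sigma-1)\J\,dV
=-\frac12\int_M\sum_j\frac{|d_j\psi|_{h_j}^2}{\alpha_jb_j}\,dV\le0.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:1.2}}\label{sect:5.2}~

\vskip1mm
The weights have sum $1$ and are at most $1/(n-1)$. Hence $m\ge n-1$, and
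$\dim N=n+1-m\le2$. We treat the three possibilities in turn.

\smallskip
\emph{{\bf Case 1}: $\dim N=0$.}

\smallskip
Then $F$ parametrizes $W_\alpha$, and Theorem \ref{thm:1.1} (2) applies.

\smallskip
\emph{{\bf Case 2}: $\dim N=1$.}

\smallskip
We may assume that $\phi_1$ is a curve and that the other factors are points.
Parametrized by centroaffine arc length $s$ on an open interval, this curve
satisfies $\phi_1''=a\phi_1'+\phi_1$, and $\tau_1=a\partial_s$. Lemma
\ref{lem:2.1} gives $a'=0$. After a linear transformation, we thus have
$\phi_1=(e^{\lambda_1s},e^{\lambda_2s})$ with $\lambda_1>0>\lambda_2$. Choose
$\mu\in(0,1)$ with $\mu\lambda_1+(1-\mu)\lambda_2=0$. Then $F$ is a
diffeomorphism onto an open subset of the member of Wang's class with exponents
\[
\mu\alpha_1,\ (1-\mu)\alpha_1,\ \alpha_2,\ \ldots,\ \alpha_m.
\]
These exponents satisfy \eqref{eqn:1.3}. Admissible functions on an open subset
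extend by zero to admissible functions, so the assertion follows from Case 1.

\smallskip
\emph{{\bf Case 3}: $\dim N=2$.}

\smallskip
Now $m=n-1$, so every weight equals $1/m$. Let $\varphi$ be admissible. The
positive numbers $y_j$ have arithmetic mean $1$, and hence $\Pi\le1$, with
equality only at $y=\one$. Since $S$ is a positive definite form in two
variables, $\det_hS\le\sigma^2$. Equation \eqref{eqn:5.2} therefore implies
\begin{equation}\label{eqn:5.9}
\sqrt{\det\nolimits_hh^\varphi}\le\sqrt\Pi\,\sigma\sqrt\J
\le\tfrac12\sqrt\Pi\,\sigma(1+\J).
\end{equation}
We write
\[
\sigma(1+\J)-2=(\sigma-1)+(\sigma-1)\J+(\J-1)
\]
and integrate \eqref{eqn:5.9}. By \eqref{eqn:3.9} and Lemma \ref{lem:5.1},
\begin{equation}\label{eqn:5.10}
\A(\varphi)\le-\tfrac14\int_M|d_N\varphi|_h^2\,dV
-\tfrac12\int_M(1-\sqrt\Pi)\,\sigma(1+\J)\,dV\le0.
\end{equation}
If $\A(\varphi)=0$, then $d_N\varphi=0$ and $y=\one$ everywhere, so
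$d\varphi=0$. Because $M$ is connected and noncompact, $\varphi\equiv0$. This
completes the proof.\qed

\subsection{Completion of the proof of Corollary \ref{cor:1.1}}\label{sect:5.3}~

\vskip1mm
A hyperbolic extremal surface is a composition with $m=1$ and
$\alpha_1=1=1/(n-1)$, so the first assertion is contained in Theorem
\ref{thm:1.2}. For $n\ge3$ and $k\ge1$, take $\alpha=(k,1,\ldots,1)/(k+n)$.
Conditions \eqref{eqn:1.3} and \eqref{eqn:1.2} become, respectively,
\begin{equation}\label{eqn:5.11}
(n-2)k\le n,\ \ (n-2)k^2-2nk-n\le0.
\end{equation}
These are the two ranges stated in Remark \ref{rem:1.1}. The second is bounded
and strictly contains the first. Theorem \ref{thm:1.1} now supplies both kinds
of examples.\qed

\subsection{Completion of the proof of Corollary \ref{cor:1.2}}\label{sect:5.4}~

\vskip1mm
Differentiating \eqref{eqn:1.5}, we obtain
\begin{equation}\label{eqn:5.12}
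\begin{aligned}
P''&=2uP'+2P,&\det(P,P')&=e^{u^2},\\
Q''&=-2vQ'+2Q,&\det(Q,Q')&=e^{-v^2}.
\end{aligned}
\end{equation}
So both curves are hyperbolic. Their metrics are $2\,du^2$ and $2\,dv^2$, and
$\tau_P=u\partial_u$, $\tau_Q=-v\partial_v$. These fields have divergences $1$
and $-1$. The map $Z_n$ is the composition of $P$, $Q$ and $n-3$ points, with
all weights equal to $1/(n-1)$. Hence it is extremal by Lemma \ref{lem:2.1},
flat and centroaffinely complete by \eqref{eqn:2.9}, and strictly
area-maximizing by Theorem \ref{thm:1.2}.

The first component of $Q$ has derivative $2f(v)$, and so it is at least $1$.
Thus $|Q(v)|^2\ge1+v^2$, while $|P(u)|\ge e^{u^2}$. On a set where $|Z_n|$ is
bounded, all $t_j$ are therefore bounded above. Their sum is zero, so they are
bounded, and then $u$ and $v$ are bounded as well. It follows that $Z_n$ is a
proper immersion, and its induced Euclidean metric is complete.

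Finally, \eqref{eqn:2.8} shows that $|K|_h$ is constant on each $W_\alpha$. On
$Z_n$, by contrast,
\[
h(K_{\partial_u}\partial_u,\partial_u)=2u\,h(\partial_u,\partial_u),
\]
where $h(\partial_u,\partial_u)$ is a positive constant. So the centroaffine
invariant $|K|_h$ is unbounded, and $Z_n$ is not equivalent to a member of
Wang's class.\qed

\end{document}
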